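\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CU}{\mathcal U}
\newcommand{\CK}{\mathcal K}
\newcommand{\CH}{\mathcal H}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[SRB measures without entropy]
{SRB measures for singular hyperbolic attractors without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Leplaideur and Yang that a singular
hyperbolic attractor of a $C^2$ vector field $X$, in any dimension, carries a
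unique SRB measure, which is ergodic and physical. Entropy theory and the
Ledrappier--Young theorem are replaced by one elementary inequality, which also
shows that $|X|^{-2}$ is integrable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The purpose of this note is to obtain the SRB measure of a singular hyperbolic
attractor, and its uniqueness, just by letting the flow carry the Lebesgue
measure of a disc.

For uniformly hyperbolic flows these measures go back to Sinai, Ruelle and Bowen
(see \cite{BR}). Singular hyperbolic attractors, such as the Lorenz attractor,
are harder because regular orbits accumulate on singularities, where the
distortion is no longer bounded at any fixed scale. Ara\'ujo, Pacifico, Pujals
and Viana \cite{APPV} settled dimension three by a reduction to interval maps.
Sataev \cite{Sat} treated two-dimensional centre-unstable bundles.

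The general case is due to Leplaideur and Yang \cite{LeY}. They use the entropy
expansiveness of the flow to find an equilibrium state for the centre-unstable
Jacobian. A volume estimate, the variational principle and Ruelle's inequality
show that it satisfies Pesin's entropy formula, and the theorem of Ledrappier
and Young \cite{LY} then shows that it is SRB. Their proof of uniqueness uses
two more results of that theory: ergodic components of SRB measures are SRB, and
the conditional densities are positive. The simplest proof we know of is that of
Crovisier, Yang and Zhang \cite[Appendix B]{CYZ}; see also \cite{Ar}. It replaces
the equilibrium state by an entropy inequality for empirical measures, and still
passes through the entropy formula and its converse. A preprint of Metzger and
Morales \cite{MM} proposes a route through Kifer's theory of random
perturbations. Ara\'ujo, Salgado and Sousa \cite{ASS} do push discs forward,
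under a weaker expansion hypothesis, but their construction assumes slow
recurrence to the singularities.

The proof below uses no entropy, no cross-sections and no random perturbations.
We attach to each point of the moving disc an explicit radius within which the
distortion is bounded, and a one-variable integral shows that this radius is not
small on average. Existence and uniqueness both follow from that estimate. The
simplification is thus that a few pages of calculus replace all the
entropy-theoretic results above, together with the arguments that apply them.
From smooth ergodic theory we keep only Pesin's unstable manifolds, which are
needed to define SRB measures, and the strong stable leaves with their absolute
continuity. Both are also used in \cite{LeY}.

Several ideas are borrowed. Pushing discs forward is the method of Pesin and
Sinai \cite{PS}. Keeping only discs of definite size, and the density argument
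of Section~\ref{sec-unique}, come from Alves, Bonatti and Viana \cite{ABV}; we
pass to the limit in the manner of \cite{CDP}. Bounding the mean of an inverse
size by a fraction of itself is the principle of the Lasota--Yorke inequality
\cite{LaY} and of the growth lemmas for billiards \cite{CM}. Measuring transverse
vectors in units of the speed goes back to Liao (see \cite{GY}). The last step is
Hopf's argument combined with transitivity, as in \cite{LeY}. What we have not
found elsewhere is the function $R$ in \eqref{eq-R} and the inequality of
Lemma~\ref{lem-sing}.

\subsection{Setting and statement of the theorem}

Let $X$ be a $C^2$ vector field on a Riemannian manifold $M$ of dimension $d$,
with flow $\varphi_t$. A compact invariant set $\Lambda$ is an \emph{attractor}
if it contains a dense forward orbit and
$\Lambda=\bigcap_{t\ge0}\varphi_t(U_0)$ for some compact neighbourhood $U_0$ of
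$\Lambda$. It is \emph{singular hyperbolic} if there are a continuous invariant
splitting $T_\Lambda M=E^{ss}\oplus F^{cu}$, with $k:=\dim F^{cu}\ge2$, and
constants $C,\lambda>0$ such that
\begin{gather*}
\|D\varphi_t|_{E^{ss}(z)}\|\le Ce^{-\lambda t},\qquad
\|D\varphi_t|_{E^{ss}(z)}\|\,\|D\varphi_{-t}|_{F^{cu}(\varphi_tz)}\|
\le Ce^{-\lambda t},\\
|D\varphi_tu\wedge D\varphi_tv|\ge C^{-1}e^{\lambda t}|u\wedge v|
\end{gather*}
for all $z\in\Lambda$, $t\ge0$ and $u,v\in F^{cu}(z)$. Here $|u\wedge v|$ is the
area spanned by $u$ and $v$. We write $\Sing$ for the set of zeros of $X$ in
$\Lambda$. They are not assumed to be hyperbolic or isolated.

\begin{definition}
A flow-invariant probability measure $\mu$ is \emph{SRB} if it has a positive
Lyapunov exponent almost everywhere and its conditional measures on the unstable
manifolds of $\varphi_1$ are absolutely continuous. It is \emph{physical} if its
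\emph{basin}, the set of $x\in M$ such that
$\frac1T\int_0^T\delta_{\varphi_tx}\,dt\to\mu$, has positive Lebesgue measure.
Ergodicity also refers to the flow.
\end{definition}

\begin{theorem}\label{th-main}
A singular hyperbolic attractor of a $C^2$ vector field $X$, on a manifold of
any dimension, carries exactly one SRB measure $\mu$. This measure is ergodic
and physical, and $\int|X|^{-2}\,d\mu<\infty$.
\end{theorem}

Apart from the integrability, which is a by-product, this is the theorem of
\cite{LeY}.

\subsection{The orbit of a disc}\label{sec-disc}

The usual cone field argument (Lemma~\ref{lem-cone}) gives a compact forward
invariant family of $k$-planes close to $F^{cu}$, based at the points of a
trapping neighbourhood $U$ of $\Lambda$. We call them \emph{$cu$-planes}. Areas
in these planes grow at an exponential rate $2\kappa>0$.

A closed $C^1$ disc $\Sigma$ of dimension $k-1$ is \emph{admissible} if
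$T_x\Sigma\oplus\R X(x)$ is a $cu$-plane for every $x\in\Sigma$; in particular
$X\neq0$ on $\Sigma$. Such discs exist (Lemma~\ref{lem-adm}). Fix one and
identify it with the unit ball of $\R^{k-1}$. For $0<\eps\le1$ put
\[
\Omega=\{|x|<\eps\},\qquad \rho(x)=\eps^2-|x|^2,\qquad
L=\Omega\times(0,\infty),\qquad L_T=\Omega\times(0,T).
\]
We give $L$ the measure $m=\rho(x)\,dx\,dt$, and the Riemannian metric induced
by the immersion $\Phi(x,t)=\varphi_t(x)$, whose volume we denote by $\vol$. Let
$n(x,t)=|X(\varphi_tx)|$ be the speed, and define two $C^1$ functions on $L$ by
\begin{equation}\label{eq-R}
R(x,t)=\frac{e^{-\kappa t}}{\rho(x)}
+\int_0^t\frac{e^{-\kappa(t-s)}}{n(x,s)^2}\,ds,
\qquad \ell=\frac1{nR}.
\end{equation}
Thus $R$ is a fading record of the past visits near the singularities.

From now on $C$ denotes positive constants that depend only on the attractor and
on $\Sigma$, and \emph{not on $\eps$}. Any further dependence is shown by a
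subscript.

\subsection{Plan of the proof}

In Section~\ref{sec-exist} we show that the distortion is bounded on balls of
radius comparable to $\ell$, and that $R$ is bounded on average. Hence most of
$L_T$ is covered by undistorted balls of definite size, and the limit measures
are SRB. In Section~\ref{sec-unique} the same balls, with $\eps\to0$, give
uniqueness, ergodicity and the physical property. Appendix~\ref{app} collects
the classical facts that we use.

\section{The existence of an SRB measure}\label{sec-exist}

\subsection{Bounded distortion at scale $\ell$}

Since $|\partial_t\log n|\le C$, the part $t-1\le s\le t$ of the integral in
\eqref{eq-R} shows that $n^{-2}\le CR$ when $t\ge1$. The same bound holds when
$t\le1$, because then $R\ge e^{-\kappa}$ and $n\ge1/C$. As $e^{\kappa t}R$
increases with $t$, we get
\begin{equation}\label{eq-past}
n(x,s)^{-2}\le Ce^{\kappa(t-s)}R(x,t)\quad(0\le s\le t),
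\qquad\text{and}\qquad \ell\le Cn\le C.
\end{equation}

\begin{lemma}\label{lem-der}
Let $v=(\xi,\tau)$ be a tangent vector at $p=(x,t)\in L$ of length $\ell(p)$, and
let $\xi_s=D\varphi_s(x)\xi$. Then
\begin{equation}\label{eq-back}
|\xi_s|\le Ce^{-\kappa(t-s)}\,n(x,s)\qquad(0\le s\le t),
\end{equation}
and the derivatives along $v$ of the functions $t$, $\log\rho$, $\log n$ and
$\log R$ are at most $C$ in absolute value.
\end{lemma}

\begin{proof}
We have $D\Phi\,v=\xi_t+\tau X$, so $|\xi_t\wedge X|\le\ell(p)n(p)=1/R(p)$. Since
the flow preserves $X$, the expansion of areas gives
\begin{equation}\label{eq-area}
|\xi_s\wedge X|\le Ce^{-2\kappa(t-s)}/R(p).
\end{equation}
Write $\xi_s=a(s)X+w_s$ with $w_s\perp X$. By \eqref{eq-area} and
\eqref{eq-past},
\[
\frac{|w_s|}{n(x,s)}=\frac{|\xi_s\wedge X|}{n(x,s)^2}\le Ce^{-\kappa(t-s)}.
\]
Both $\xi_s$ and $X$ solve the variational equation $\frac{D}{ds}u=\nabla_uX$.
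Differentiating $a=\langle\xi_s,X\rangle/|X|^2$ therefore gives
\[
|a'(s)|=\frac{|\langle\nabla_{w_s}X,X\rangle+\langle w_s,\nabla_XX\rangle|}{|X|^2}
\le C\frac{|w_s|}{n(x,s)}\le Ce^{-\kappa(t-s)}.
\]
As $X$ is nowhere tangent to $\Sigma$, we have
$|a(0)|\le C|w_0|\le Ce^{-\kappa t}$. Hence $|a(s)|\le Ce^{-\kappa(t-s)}$, which
proves \eqref{eq-back}.

Next, $|\tau|\,n(p)\le\ell(p)+|\xi_t|\le Cn(p)$, so $|\tau|\le C$. The
derivatives $\partial_t\log n$ and $\partial_t\log R=n^{-2}/R-\kappa$ are
bounded, so it remains to differentiate along $\xi$. By \eqref{eq-back},
$|\partial_\xi\log n(x,s)|\le C$ for all $s\le t$. By \eqref{eq-area} and
$R(p)\ge e^{-\kappa t}/\rho(x)$, we have
$|\xi_0|\le C|\xi_0\wedge X|\le C\rho(x)$, so $|\partial_\xi\log\rho|\le C$.
These two bounds and \eqref{eq-R} give $|\partial_\xi R|\le CR$.
\end{proof}

For $z\in\Lambda$, the \emph{chart at $z$} is $\exp_z^{-1}$, with values in
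$E^{ss}(z)\oplus F^{cu}(z)$, and $\pi$ is the projection to $F^{cu}(z)$ in this
chart. The radius $r_0$ below is that of Lemma~\ref{lem-cone}.

\begin{lemma}\label{lem-ball}
There is $c_0>0$, independent of $\eps$, such that for every $p\in L$ with
$t(p)\ge1$ the ball $B=B(p,c_0\ell(p))$ of $L$ has the following properties.
\begin{enumerate}
\item[(i)] On $B$, the function $t$ varies by at most $1/2$, and each of
$\rho,n,R,\ell$ varies by a factor at most $2$.
\item[(ii)] In the chart at any $z\in\Lambda$ within $r_0$ of $\Phi(p)$, the map
$\Phi$ embeds $B$ in a $1$-Lipschitz graph over a ball of $F^{cu}(z)$. For
$r\le c_0\ell(p)$, the set $\pi\Phi(B(p,r))$ lies between the balls of radii
$r/C$ and $Cr$ about $\pi\Phi(p)$, and $r^k/C\le\vol B(p,r)\le Cr^k$.
\item[(iii)] If $(x,t),(y,t')\in B$, then
$\dist(\varphi_sx,\varphi_sy)\le Ce^{-\kappa(t-s)}$ for $0\le s\le t$.
\item[(iv)] On $B$, the density $dm/d\vol$ varies by a factor at most $C$.
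\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-der}, $|\nabla\log\ell|\le C/\ell$, so $\ell$ is $C$-Lipschitz.
Integrating the bounds of that lemma along paths gives (i) on $B(p,c_1\ell(p))$
for a small constant $c_1$. In particular this ball is relatively compact in
$L$. On it, $\pi\Phi$ is a local diffeomorphism that changes lengths by a bounded
factor, by Lemma~\ref{lem-cone}(a). Lifting the rays from $\pi\Phi(p)$ gives an
inverse branch on the ball of radius $c_1\ell(p)/C$, whose image contains
$B(p,c_1\ell(p)/C^2)$. This proves (ii) with $c_0=c_1/C^2$.

Join $(x,t)$ to $(y,t')$ in $B$ by a path of length at most $2c_0\ell(p)$.
Integrating \eqref{eq-back} along it gives (iii) for $s\le t-1/2$, hence for
$s\le t$. Finally, up to a bounded factor,
$dm/d\vol$ at $(x,t)$ equals
$\rho(x)/|\det D\varphi_t|_{T_x\Sigma\oplus\R X(x)}|$. So (iv) follows from (i),
(iii) and Lemma~\ref{lem-cone}(c).
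\end{proof}

By Vitali's covering lemma, $\{t\ge1\}$ is covered by countably many balls
\[
B_i=B\big(p_i,\tfrac16c_0\ell(p_i)\big),\qquad t(p_i)\ge1,
\]
such that the concentric balls $\frac15B_i$ are disjoint. If $B_i$ meets $B_j$,
then $\frac14\le\ell(p_i)/\ell(p_j)\le4$, and so
$\frac15B_i\subset B(p_j,c_0\ell(p_j))$. Comparing volumes, we see that
\emph{no point lies in more than $C$ of the balls $B_i$}. We use this cover
throughout.

\subsection{Upper bound for the mean of $R$}

The next lemma is the only place where we look at the singularities. It rests on
the formula $\int_\R(a^2h^2+b^2)^{-1}dh=\pi/(ab)$. For a planar saddle, $a$ is
the expansion, $b$ is the contraction, and $ab$ is the growth of area.

\begin{lemma}\label{lem-sing}
For every $N\ge1$ and every $i$,
\[
\int_{B_i}n(x,t+N)^{-2}\,dm\le\big(CN^de^{-2\kappa N}R(p_i)+C_N\big)\,m(B_i).
\]
\end{lemma}

\begin{proof}
Write $B=B_i$, $p=p_i$ and $G=X\circ\varphi_N$, so that the integrand is
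$|G\circ\Phi|^{-2}$. Let $\delta_N>0$ be small. If $n(p)\ge\delta_N$, the
integrand is at most $C_N$ and we are done. Otherwise, since $\ell\le Cn$, the
set $\Phi(B)$ lies in a ball $V$ about some $\sigma\in\Sing$, whose radius tends
to $0$ with $\delta_N$. We work in the chart at $\sigma$.

Let $A=DX(\sigma)$ and let $\chi$ be the largest real part of an eigenvalue of
$A$. Since areas in $F^{cu}(\sigma)$ grow at rate $2\kappa$, we have
$\chi\ge\kappa$, and the corresponding eigenvalue belongs to
$A|_{F^{cu}(\sigma)}$. A norm is at least the spectral radius, so there is a unit
vector $v\in F^{cu}(\sigma)$ with
\[
|Ae^{NA}v|\ge\kappa e^{\chi N};\qquad\text{moreover}\qquad
\|e^{NA}\|\le CN^de^{\chi N}.
\]
The second bound is the standard consequence of the Schur triangular form
\cite{VL}, and its constant depends only on $d$ and on a bound for $\|A\|$. Note
that $D\varphi_N(\sigma)=e^{NA}$ and $DG(\sigma)=Ae^{NA}$. By the choice of
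$\delta_N$, we may assume that $D\varphi_N$ and $DG$ are as close as we wish to
these two values on $V$, uniformly in $\sigma$.

\emph{$G$ is not too small.} At a point of $\Phi(B)$, take a unit tangent vector
$u$ to $\Phi(B)$ orthogonal to $X$. The expansion of areas gives
$e^{2\kappa N}|X|\le C|D\varphi_Nu|\,|G|$. Hence, on $\Phi(B)$,
\[
|G|\ge b:=C^{-1}N^{-d}e^{(2\kappa-\chi)N}n(p).
\]

\emph{$G$ is small only on a thin set.} Let $y,y'\in\Phi(B)$ satisfy
$\pi(y-y')=hv$ with $h\in\R$. Then $|y-y'|\le2|h|$ by Lemma~\ref{lem-ball}(ii).
Since $Ae^{NA}$ commutes with $\pi$, we have
$|Ae^{NA}(y-y')|\ge e^{\chi N}|h|/C$, and therefore
$|G(y)-G(y')|\ge e^{\chi N}|h|/C$. So the projection of
$\Phi(B)\cap\{|G|\le r\}$ meets each line parallel to $v$ in a set of diameter at
most $Cre^{-\chi N}$. Fubini's theorem and Lemma~\ref{lem-ball}(ii),(iv) give
\[
m\big(B\cap\{|G\circ\Phi|\le r\}\big)\le\frac{Cre^{-\chi N}}{\ell(p)}\,m(B).
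\]

Together, the two estimates yield
\[
\frac1{m(B)}\int_B|G\circ\Phi|^{-2}dm
\le\int_b^\infty\frac2{r^3}\,\frac{Cre^{-\chi N}}{\ell(p)}\,dr
\le\frac{CN^de^{-2\kappa N}}{n(p)\ell(p)}=CN^de^{-2\kappa N}R(p).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-mean}
There is $K_0$, independent of $\eps$, such that
\[
\limsup_{T\to\infty}\frac1{m(L_T)}\int_{L_T}R\,dm\le K_0.
\]
\end{proposition}

\begin{proof}
The integral $I_T=\int_{L_T}R\,dm$ is finite, because $\rho R$ is bounded on
$L_T$. Integrating $\partial_tR=n^{-2}-\kappa R$, with $R(x,0)=1/\rho(x)$, gives
\[
\kappa I_T\le\Leb(\Omega)+\int_{L_T}n^{-2}\,dm .
\]
Now sum Lemma~\ref{lem-sing} over the balls $B_i$ that meet $\{1\le t\le T-N\}$.
They lie in $L_T$ and have bounded overlap, and $R(p_i)\le2R$ on $B_i$. As
$n^{-2}\le C_N$ for $t\le N+1$, we obtain
\[
\int_{L_T}n^{-2}\,dm\le CN^de^{-2\kappa N}I_T+C_N\,m(L_T).
\]
Fix $N$ so that $CN^de^{-2\kappa N}\le\kappa/2$. Then
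$\frac\kappa2I_T\le\Leb(\Omega)+C_N\,m(L_T)$, and $m(L_T)\to\infty$.
\end{proof}

Call $B_i$ \emph{$(K,T)$-good} if $R(p_i)\le K$ and
$B_i\subset\{\sqrt T<t<T\}$. Such a ball has radius at least $1/(CK)$. Every point
with $R\le K/2$ and $\sqrt T+1\le t\le T-1$ lies in a good ball. By
Proposition~\ref{prop-mean} and Markov's inequality,
\begin{equation}\label{eq-good}
\limsup_{T\to\infty}\frac1{m(L_T)}\,
m\Big(L_T\setminus\bigcup_{(K,T)\text{-good}}B_i\Big)\le\frac{2K_0}K .
\end{equation}

\subsection{Proof of the existence}

Take $\eps=1$, and let $\mu$ be a weak$^*$ limit, along a sequence $T\to\infty$,
of the probability measures $\mu_T=\Phi_*(m|_{L_T})/m(L_T)$. These are the time
averages of a fixed measure on $U$, so $\mu$ is invariant and carried by
$\Lambda$. Since $n^{-2}\le CR$ and $|X|^{-2}$ is lower semicontinuous,
Proposition~\ref{prop-mean} gives $\int|X|^{-2}d\mu<\infty$. In particular
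$\mu(\Sing)=0$.

Let $\Gamma$ be the set of full measure described in
Subsection~\ref{sec-unstable}. By Lemma~\ref{lem-srb}, it is enough to prove that
$\mu(Z)=0$ for each Borel set $Z\subset\Gamma$ that is \emph{$u$-null}, that is,
has zero $(k-1)$-dimensional measure in every unstable manifold.

Fix $K$. For $S>0$ let $\CK_S$ be the set of probability measures $\nu$ on $U$
such that
\begin{enumerate}
\item[(a)] $\nu(B(z,r))\le C(Kr)^k$ for every open ball $B(z,r)$ of $M$;
\item[(b)] for all $z,z'\in\supp\nu$ there is $\tau\in[-1,1]$ with
$\dist(\varphi_{-s}z,\varphi_{\tau-s}z')\le Ce^{-\kappa s}$ for $0\le s\le S$.
\end{enumerate}
Both conditions pass to weak$^*$ limits, so the sets $\CK_S$ are compact. They
decrease with $S$. For a suitable $C$, Lemma~\ref{lem-ball} shows that
$\nu_i=\Phi_*(m|_{B_i})/m(B_i)$ belongs to $\CK_{\sqrt T}$ whenever $B_i$ is
$(K,T)$-good; in (b) one takes $\tau=t-t'$.

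\emph{Every $\nu\in\CK_\infty:=\bigcap_S\CK_S$ satisfies $\nu(Z)=0$.} We may
assume that $\supp\nu$ contains a point $z\in Z$. By compactness, the number
$\tau$ in (b) can be chosen independent of $S$. So $\supp\nu$ lies in the image
of the $C^1$ map $W^u(z)\times\R\to M$, $(y,\tau)\mapsto\varphi_\tau y$. The flow
permutes the unstable manifolds, so the preimage of $Z$ under this map is null by
Fubini's theorem. Thus $\CH^k(Z\cap\supp\nu)=0$, where $\CH^k$ is Hausdorff
measure. By (a) we have $\nu\le C_K\CH^k$, and the claim follows.

Now let $\Pi_T=m(L_T)^{-1}\sum m(B_i)\,\delta_{\nu_i}$, the sum running over the
$(K,T)$-good balls. This is a measure on $\CK_{\sqrt T}$ of mass at most $C$. By
\eqref{eq-good},
\[
\mu_T\le\int\nu\,d\Pi_T(\nu)+\omega_T,
\]
where $\omega_T$ is a positive measure on $U$ of mass at most $2K_0/K+o(1)$.
Along a subsequence, $\Pi_T\to\Pi$ and $\omega_T\to\omega$. Then $\Pi$ is carried
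by $\CK_\infty$ and $\mu\le\int\nu\,d\Pi(\nu)+\omega$. Hence $\mu(Z)\le2K_0/K$.
As $K$ is arbitrary, $\mu$ is an SRB measure.\qed

\section{The SRB measure is unique, ergodic and physical}\label{sec-unique}

Call a Borel set $Y\subset M$ \emph{saturated} if it is flow-invariant and
contains $y'$ whenever $y\in Y$ and $\dist(\varphi_ty,\varphi_ty')\to0$ as
$t\to+\infty$.

\begin{lemma}\label{lem-open}
If a saturated set $Y$ has positive measure for some SRB measure on $\Lambda$,
then $Y$ contains Lebesgue almost every point of a ball centred on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set associated with that measure in
Subsection~\ref{sec-unstable}. By Lemma~\ref{lem-srb}, $Y\cap\Gamma$ is not
$u$-null. So some $x_0\in Y\cap\Gamma$ is a density point of $Y$ in $W^u(x_0)$. A
small disc $\Sigma\subset W^u(x_0)$ centred at $x_0$ is admissible and contained
in $\Lambda$. We apply Section~\ref{sec-exist} to this disc.

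Since $Y$ is invariant and $\sup\rho$ is at most $C$ times the mean of $\rho$ on
$\Omega$,
\[
\frac{m(L_T\setminus\Phi^{-1}Y)}{m(L_T)}\le C\eta_\eps,
\qquad\text{where}\quad
\eta_\eps:=\frac{\Leb(\Omega\setminus Y)}{\Leb(\Omega)}
\xrightarrow[\eps\to0]{}0 .
\]
Take $K=8K_0$. By \eqref{eq-good}, for large $T$ the $(K,T)$-good balls cover at
least half of $L_T$. They have bounded overlap, so one of them satisfies
$m(B_i\setminus\Phi^{-1}Y)\le C\eta_\eps\,m(B_i)$. Put
$z_\eps=\Phi(p_i)\in\Lambda$. By Lemma~\ref{lem-ball}, in the chart at $z_\eps$
the set $\Phi(B_i)\subset\Lambda$ contains a graph $D$ over a ball of radius $r$
about the origin, where $r>0$ is small and independent of $\eps$, and
$\vol(D\setminus Y)\le C\eta_\eps$. The absolute continuity of the stable leaves
(Lemma~\ref{lem-ac}) gives
\[
\Leb\big(B(z_\eps,r')\setminus Y\big)\le C\eta_\eps,\qquad r'=r/C .
\]
If $z$ is a limit point of $z_\eps$ as $\eps\to0$, then
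$\Leb(B(z,r'/2)\setminus Y)=0$.
\end{proof}

We can now finish the proof of Theorem~\ref{th-main}. Let $\mu$ be the measure
constructed above and let $\mu'$ be any SRB measure on $\Lambda$, possibly equal
to $\mu$. Suppose that a saturated set $Y$ satisfies $\mu(Y)>0$ and
$\mu'(M\setminus Y)>0$. The complement of $Y$ is saturated too, so
Lemma~\ref{lem-open} gives open balls $V$ and $V'$ meeting $\Lambda$, almost
contained in $Y$ and in $M\setminus Y$ respectively. The dense orbit visits both,
so $\varphi_t(V)\cap V'\ne\emptyset$ for some $t\in\R$. Almost every point of
this open set lies both in $Y$ and outside $Y$, which is absurd. Therefore
\emph{each saturated set has the same measure, $0$ or $1$, for all SRB measures
on $\Lambda$}.

For a bounded continuous function $\psi$, let
$\psi^+=\limsup_{T\to\infty}\frac1T\int_0^T\psi\circ\varphi_t\,dt$. The sets
$\{\psi^+>a\}$ are saturated. So $\psi^+$ equals one and the same constant almost
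everywhere for $\mu$ and for $\mu'$. By Birkhoff's theorem this constant is
$\int\psi\,d\mu=\int\psi\,d\mu'$. Hence $\mu'=\mu$, and $\mu$ is ergodic. Its
basin is saturated and has full $\mu$-measure, so it has positive Lebesgue
measure by Lemma~\ref{lem-open}.\qed

\appendix
\section{Classical facts on partial hyperbolicity}\label{app}

\subsection{The centre-unstable cone field}

\begin{lemma}\label{lem-cone}
There are $\kappa,r_0,C>0$ and a compact neighbourhood $\CU$ of
$\{F^{cu}(z):z\in\Lambda\}$ in the bundle of $k$-planes, invariant under
$D\varphi_t$ for $t\ge0$, with the following properties. (Its elements are the
$cu$-planes.)
\begin{enumerate}
\item[(a)] The set $U$ of base points lies within $r_0$ of $\Lambda$, and
$\bigcap_{t\ge0}\varphi_t(U)=\Lambda$. In the chart at $z\in\Lambda$, each plane
of $\CU$ based in $B(z,2r_0)$ is the graph of a linear map
$F^{cu}(z)\to E^{ss}(z)$ of norm at most $1$.
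\item[(b)] $|D\varphi_tu\wedge D\varphi_tv|\ge C^{-1}e^{2\kappa t}|u\wedge v|$
for $u,v\in P\in\CU$ and $t\ge0$.
\item[(c)] If $P,Q\in\CU$ are based at $x,y$ and $t\ge0$, then
\[
\log\frac{|\det D\varphi_t|_P|}{|\det D\varphi_t|_Q|}
\le C+C\int_0^t\dist(\varphi_sx,\varphi_sy)\,ds .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The compact neighbourhoods $\bigcap_{0\le t\le T}\varphi_t(U_0)$ shrink to
$\Lambda$, and they are forward invariant as soon as they lie in the interior of
$U_0$. We shall take for $U$ one of them.

Let $g$ be the $C^1$ map induced by $D\varphi_{T_0}$ on $k$-planes. For large
$T_0$, areas in $F^{cu}$ are multiplied by more than $2$, and by domination the
derivative of $g$ along the fibre at each $F^{cu}(z)$ has norm less than $1/4$.
So, on a neighbourhood $\mathcal V$ of these planes, $D\varphi_{T_0}$ doubles
areas and
\begin{equation}\label{eq-fibre}
\dist(gP,gQ)\le\tfrac12\dist(P,Q)+C\dist(x,y).
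\end{equation}
(For nearby $x,y$, compare $Q$ with its parallel transport to $x$.) If $r_0$ and
$\mathcal V$ are small, the planes of $\mathcal V$ are graphs as in (a).

Extend $F^{cu}$ continuously near $\Lambda$, and let $\CU_0$ be the set of planes
based at some $x\in U$ and at distance at most $\delta$ from $F^{cu}(x)$. Choose
$\delta$ small, and then $U$ small. By \eqref{eq-fibre}, $g(\CU_0)\subset\CU_0$,
so $\CU=\bigcup_{0\le t\le T_0}D\varphi_t(\CU_0)$ is forward invariant, and it
lies in $\mathcal V$. This gives (a) and (b). Summing \eqref{eq-fibre} along the
orbits bounds $\sum_{jT_0\le t}\dist(g^jP,g^jQ)$ by the right side of (c). Since
$P\mapsto\log|\det D\varphi_{T_0}|_P|$ is Lipschitz, (c) follows.
\end{proof}

\subsection{Unstable manifolds}\label{sec-unstable}

The sets
\[
W^u(z)=\Big\{y:\ \limsup_{t\to\infty}\tfrac1t
\log\dist(\varphi_{-t}y,\varphi_{-t}z)<0\Big\},\qquad z\in\Lambda,
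\]
lie in $\Lambda$, because the backward orbit of such a point $y$ eventually stays
in $U$. They form a partition of $\Lambda$, and the flow permutes them.

\begin{lemma}\label{lem-adm}
We have $X\in F^{cu}$ on $\Lambda$, and admissible discs exist.
\end{lemma}

\begin{proof}
The $E^{ss}$-component of $X$ is bounded and invariant, so it vanishes by
contraction. If $\Lambda=\Sing$, then $\Lambda$ is a single point $\sigma$ by
transitivity. This is impossible, since $DX(\sigma)$ has an expanding eigenvalue
and $W^u(\sigma)\subset\Lambda$. So $X(z)\ne0$ for some $z\in\Lambda$. Any small
disc tangent at $z$ to a complement of $X(z)$ in $F^{cu}(z)$ is admissible.
\end{proof}

Pesin's unstable manifold theorem \cite{Pe76,Ru} states that, for an invariant
probability measure $\mu$ and $\mu$-almost every $z$, the set $W^u(z)$ is an
injectively immersed $C^1$ manifold, tangent at $z$ to the sum of the Oseledets
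spaces with positive exponents. Suppose that $\mu(\Sing)=0$. The exponent of $X$
is zero by recurrence, so the other $k-1$ exponents along $F^{cu}$ are positive
by the expansion of areas. Hence there is a Borel set
$\Gamma\subset\Lambda\setminus\Sing$ of full measure such that, for
$z\in\Gamma$, the set $W^u(z)$ is such a manifold and
\[
T_zW^u(z)\oplus\R X(z)=F^{cu}(z).
\]

Conditional measures on unstable manifolds are taken with respect to measurable
partitions \emph{subordinate} to $W^u$: the atom of almost every $z$ is a
neighbourhood of $z$ in $W^u(z)$. Such partitions exist \cite{LS}. A Borel set
$Z$ is \emph{$u$-null} if $\CH^{k-1}(Z\cap W^u(z))=0$ for all $z\in\Lambda$. The
next lemma restates the definition of an SRB measure.

\begin{lemma}\label{lem-srb}
An invariant probability measure $\mu$ on $\Lambda$ is SRB if and only if
$\mu(\Sing)=0$ and $\mu(Z)=0$ for every $u$-null set $Z\subset\Gamma$.
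\end{lemma}

\begin{proof}
Each $W^u(z)$ contains at most one singularity. So the two conditions follow from
the SRB property by disintegration. Conversely, if $\mu(\Sing)=0$, there is a
positive exponent almost everywhere. Suppose that the conditional measures for a
subordinate partition are not absolutely continuous. Their Lebesgue
decompositions depend measurably on the atom, so their singular parts give a
Borel set $Z\subset\Gamma$ with $\mu(Z)>0$ that has zero volume in each atom. We
may assume that $Z$ meets only atoms with non-empty interior in their unstable
manifold. An unstable manifold contains at most countably many such atoms, so $Z$
is $u$-null.
\end{proof}

\subsection{Absolute continuity of the strong stable leaves}

Through the points $z\in\Lambda$ pass $C^1$ discs $W^{ss}_{loc}(z)$ of uniform
size, tangent to $E^{ss}(z)$ and depending continuously on $z$ in the $C^1$
topology, whose points are forward asymptotic to $z$ \cite{HPS}. Since $X$ is
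$C^2$, the holonomy along these leaves between two nearby discs tangent to
$cu$-planes is absolutely continuous, with uniformly bounded Jacobian; see
\cite{PuS}, \cite[Theorem 7.1]{Pe04} and, for leaves through an attractor,
\cite[Section 6]{AM}. We use only the leaves through points of $\Lambda$, where
the splitting is invariant. The difficulty with extended foliations pointed out
in \cite{AM} therefore does not arise.

\begin{lemma}\label{lem-ac}
Let $r>0$ be small. Let $D\subset\Lambda$ be a $C^1$ disc through $z$, tangent to
$cu$-planes, which in the chart at $z$ is a graph over the ball of radius $r$
about the origin of $F^{cu}(z)$. Then
$\Leb(B(z,r/C)\setminus Y)\le C\vol(D\setminus Y)$ for every saturated set $Y$.
\end{lemma}

\begin{proof}
In the chart, $D$ is a $1$-Lipschitz graph, and the leaves through $D$ are, near
$z$, $\frac12$-Lipschitz graphs over $E^{ss}(z)$. Let $w\in E^{ss}(z)$ with
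$|w|\le r/4$. The holonomy from $D$ to the flat disc $w+F^{cu}(z)$ moves the
$F^{cu}$-coordinate by at most $5r/8$. By Brouwer's theorem its image contains
$D_w=\{w+u:u\in F^{cu}(z),\ |u|\le r/4\}$. As $Y$ is saturated, $D_w\setminus Y$
lies in the image of $D\setminus Y$. Hence
$\vol(D_w\setminus Y)\le C\vol(D\setminus Y)$, and we integrate over $w$.
\end{proof}

\end{document}
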